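# How Much Communication Does It Take to Verify a Distribution? Optimal Tradeoffs for General Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** An untrusted analyst claims that an unknown distribution over $[N]$ is close to having some property. Assuming collision-resistant hashing, Herman and Rothblum showed that for every efficiently decidable property such a claim can be verified to accuracy $\rho$ with roughly $\sqrt N/\rho^2$ samples and as many bits of communication. We extend this theorem to the entire tradeoff between three resources: the verifier's samples, the bits it sends, and the bits it receives.

With $\widetilde O(s)$ samples, where $\sqrt N/\rho^2\le s\le N/\rho^2$, we give a 4-message argument with communication roughly
$$C=\frac{N^2}{\rho^4\, s\,\max\{s,N\}}.$$
With two more messages, the prover's communication drops to a polynomial in the security parameter, even at the minimal sample size. Alternatively, the verifier can send $C/g$ bits and receive $Cg$ bits, for any $1\le g\le\max\{1,N/s\}$.

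We prove that these are the only possibilities, up to polylogarithmic factors and the cryptographic overhead. The lower bound is unconditional, allows private coins and any number of rounds, and holds already for verifying the distance from uniform.

## 1 Introduction

A client who commissions a statistical study would like to check its conclusions without paying for the study a second time. Proof systems for distribution properties [CG18] model this situation. A verifier holds a few samples from an unknown distribution $D$ over $[N]$. It interacts with a prover, who knows much more about $D$ and asserts that $D$ is close to a property $\Pi$. A true assertion should be accepted. An assertion that is far from true should be rejected, whatever the prover does. When the second requirement is imposed only on polynomial-size provers, the protocol is called an *argument*.

Herman and Rothblum [HR25] constructed 4-message arguments for all properties that can be decided efficiently from an explicit description of the distribution. For accuracy $\rho$ and security parameter $\kappa$, the sample complexity, communication and verification time are $\widetilde O(\sqrt N/\rho^2)\cdot\mathrm{poly}(\kappa)$. The number of samples cannot be substantially reduced. The situation for communication is less clear, since arguments for ordinary computations need only $\mathrm{poly}(\kappa)$ bits [Kil92]. Are $\sqrt N$ bits necessary here? Do more samples help? Which of the two parties has to do the talking? We answer all three questions.

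### 1.1 Our Results: The Sample–Communication Tradeoff

The task is *tolerant* verification: accept if $\mathrm{TV}(D,\Pi)\le\varepsilon_c$, and reject if $\mathrm{TV}(D,\Pi)\ge\varepsilon_f$. Here $\mathrm{TV}$ is total variation distance, and $\rho=\varepsilon_f-\varepsilon_c\ge 1/\mathrm{poly}(N)$. We call $\Pi$ *efficiently decidable* if the distance of an explicitly given distribution from $\Pi$ can be approximated within $\rho/5$ in $\mathrm{poly}(N)$ time. (The proof in [HR25] also uses an accuracy that is a constant fraction of the gap.)

Fix a sample budget $s$ with $\sqrt N/\rho^2\le s\le N/\rho^2$. Up to constants this is the whole range of interest: with fewer samples verification is impossible [CG18], and with more the verifier can learn $D$ alone. Put
$$C=\frac{N^2}{\rho^4\,s\,\max\{s,N\}},\qquad G=\max\Big\{1,\frac Ns\Big\}.$$
We write $a$ for the number of bits sent by the verifier, and $b$ for the number sent by the prover. The notation $\widetilde O,\widetilde\Omega$ hides $\mathrm{polylog}(N)$ factors.

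**Theorem 1.1 (Main result: arguments along the entire tradeoff).** *Assume that collision-resistant hash functions exist. Every efficiently decidable property has the following argument systems. In each of them the verifier draws $\widetilde O(s)$ samples.*

1. ***Four messages.** The protocol has 4 messages, and $a+b=\widetilde O(C)\cdot\mathrm{poly}(\kappa)$.*
2. ***Laconic prover.** The protocol has 6 messages, $a=\widetilde O(C)+\mathrm{poly}(\kappa)$ and $b=\mathrm{poly}(\kappa)$.*
3. ***Quieter verifier.** For any $g\in[1,G]$, the protocol has at most 8 messages, $a=\widetilde O(C/g)+\mathrm{poly}(\kappa)$ and $b=\widetilde O(Cg)+\mathrm{poly}(\kappa)$. For $g=G$ it is public-coin, and $a=\mathrm{poly}(\kappa)$.*

*The completeness error, and the soundness error against polynomial-size provers, are negligible. The honest prover draws $\widetilde O(N/\rho^2)$ samples and runs in polynomial time. The verifier's time is $\widetilde O(s)+\widetilde O(C)\cdot\mathrm{poly}(\kappa)$ in Item 1, and $\widetilde O(s+a+b)+\mathrm{poly}(\kappa)$ in Items 2 and 3.*

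The second theorem is a matching lower bound. In it, public coin tosses are not charged to $a$.

**Theorem 1.2 (Lower bound).** *There is $L=\mathrm{polylog}(N)$ such that for all large $N$, all $\rho\le 1/64$ and all $s$ as above, the following holds for some $\varepsilon_c$. Consider any protocol, with any number of rounds, that verifies the property $\{U_{[N]}\}$ of being uniform with parameters $(\varepsilon_c,\varepsilon_c+\rho)$, error $1/3$, and at most $s$ verifier samples. Then*
$$g\,(a+1)+\frac bg\ \ge\ \frac CL\qquad\text{for every } g\in[1,G].$$
*Soundness is needed only against provers that run the honest strategy on a different distribution.*

The lower bound therefore applies to unconditionally sound proofs. It also applies to arguments whose honest prover runs in polynomial time, since the cheating prover's samples can be hard-wired.

Together, the theorems say that distance from uniform is a hardest property to verify, in all three resources at once.

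**Corollary 1.3.** *Let $\rho\le1/64$. Suppose that uniformity can be verified with resources $(s,a,b)$ and gap $\rho$, for every $\varepsilon_c$. Then, assuming collision-resistant hashing, every efficiently decidable property has an argument with gap $\rho$ and resources $(\widetilde O(s),\ \widetilde O(a)+\mathrm{poly}(\kappa),\ \widetilde O(b)+\mathrm{poly}(\kappa))$.*

*Proof.* If $a+1\ge C/(2L)$, use Item 2. Otherwise let $g=\min\{G,\ C/(2L(a+1))\}$. Theorem 1.2 gives $Cg\le 2Lb$. Also, either $g=G$ or $C/g=2L(a+1)$. Use Item 3. ∎

**On the complexities.** Taking $s=\sqrt N/\rho^2$ in Item 1 recovers the bounds of [HR25]. At the same sample size, Item 2 reduces the prover's communication from $\widetilde O(\sqrt N/\rho^2)\cdot\mathrm{poly}(\kappa)$ to $\mathrm{poly}(\kappa)$, and makes the cryptographic overhead additive. As $s$ grows, the optimal total communication falls as $N/(s\rho^4)$ until $s=N$, and as $N^2/(s^2\rho^4)$ afterwards. We do not optimize the logarithmic factors, and we do not know whether Items 2 and 3 can be achieved with four messages.

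### 1.2 Consequences for Unconditionally Sound Protocols

**Private coins.** For a small constant $\rho$, setting $g=1$ gives $s\cdot(a+b+1)=\widetilde\Omega(N)$. So the $\widetilde O(\sqrt N)$ communication of the proofs for label-invariant properties in [HR22, HR23] is optimal for their sample complexity.

**Public coins.** Here $a=0$. Since $C\ge G$, the choice $g=\min\{G,C/(2L)\}$ gives
$$b+1=\widetilde\Omega(CG)=\widetilde\Omega\big(N^2/(s^2\rho^4)\big).$$
(If $C<2L$ this bound is trivial.) In particular $\max\{s,b\}=\widetilde\Omega(N^{2/3})$, which matches Herman's public-coin protocol [Her24]. Du, Dwork, Tankala and Zhang [DDTZ26] list the gap between that protocol and the lower bound of [CG18] as unresolved.

### 1.3 Further Related Work

Our protocols follow the plan of [HR25], which builds on [CG18]: the prover commits to a distribution, and the verifier tests identity to it. The cryptographic layer adapts Kilian's argument [Kil92] and its proximity version [RVW13]. The new ingredient in the protocols is the tester and its three implementations.

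A very recent report by Herman [Her26] also studies the communication complexity of verifying distribution properties. Only its title and the opening of its abstract were available to us, so we cannot compare the results. It may overlap with ours, in particular with the constant-$\rho$ consequences in Section 1.2, and we claim no priority for anything it contains.

Both expressions that make up $C$ have appeared in other models. Andoni, Malkin and Nosatzki [AMN19] test closeness between two parties, each holding $s$ samples, with $\widetilde O(N^2/(s^2\rho^4))$ bits. They prove this tight for constant $\rho$. Diakonikolas, Gouleakis, Kane and Rao [DGKR19] test uniformity of a stream with memory about $N/(s\rho^4)$. The lower bounds in these works do not cover our setting, where one party may know the distribution exactly.

We use the $\chi^2$ statistic of [ADK15] and the domain compression of [ACHST20]. Our hard instances use moment matching [RRSS09, WY16], and the idea of hiding light elements behind heavy ones [Val11]. Their analysis combines the disjointness argument of [BJKS04] with an inequality of Hadar, Liu, Polyanskiy and Shayevitz [HLPS19]. Compositions of Gap-Hamming with disjointness appear in [WZ14, DKL+25]; see also [SY26]. We need a version that handles small perturbations of a given input distribution and charges the two parties separately.

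## 2 Technical Overview

**The protocols.** Suppose the prover is committed to a distribution $Q$, and $s\le N$. Let $K_x$ be the number of times the verifier saw $x$, and let $q_x$ be the count predicted by $Q$. The usual identity test sums $((K_x-q_x)^2-K_x)/q_x$ over the domain. With surplus samples, it is enough to sum over a random $C/s$ fraction of the domain, provided that elements with large $q_x$ are kept with proportionally larger probability.

Call $x$ *heavy* if $q_x>1/g$. About $Cg$ heavy elements are kept, and the prover can list them. Given this list and one aggregate sum, the verifier needs $q_x$ for a light element only if it saw $x$ at least twice. There are about $C/g$ such elements. This gives Item 3.

For Item 2, the verifier sends the relevant counts and the prover evaluates the statistic. For Item 1, all the verifier's questions are short and non-adaptive, so the prover can commit in advance to every possible answer, together with a proof for it. When $s>N$, we merge domain elements instead of discarding them.

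**The lower bound.** A prover that behaves honestly for the wrong distribution turns the protocol into a two-party game. Alice holds the predictions $q_x$, and Bob holds the counts $K_x$. In the NO case we perturb the elements of probability about $1/N$, which increases the distance from uniform. This also creates extra collisions. We cancel them by slightly changing the other elements, so that neither party notices anything alone.

The change in the joint law of $(q_x,K_x)$ is then a matrix whose row and column sums essentially vanish. We write it as a sum of $2\times2$ *switches* and bound how much each switch can affect the transcript. Our instance has elements at every scale between $1/N$ and $1/s$. This leaves a choice of intermediate scales through which to route the switches, and different routes give the different values of $g$.

## 3 Preliminaries

Throughout, $N$ is large and $\ell=\lceil\log^2N\rceil$. *Negligible* means $N^{-\omega(1)}$. Numerical inputs have $O(\log N)$ bits. We write $\mathrm{Poi}_z$ for the Poisson distribution with mean $z$, $\mathbf 1_x$ for the point mass at $x$, and $\|\cdot\|$ for the $\ell_1$ norm of a signed measure.

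In a protocol, the transcript so far determines who speaks next. The bounds $s,a,b$ hold in every execution.

### 3.1 Cryptographic Tools

We use a hash family with $\mathrm{poly}(\kappa)$ key length, output length and evaluation time, for which $\mathrm{poly}(N)$-size circuits find collisions with negligible probability. Standard collision resistance allows $\kappa=N^{c}$ for any constant $c>0$. Sub-exponential collision resistance allows $\kappa=\mathrm{polylog}(N)$. We assume $\log N\le\kappa\le\mathrm{poly}(N)$.

A hash tree gives a $\mathrm{poly}(\kappa)$-bit *digest* of a string of known polynomial length. Each bit of the string can be *opened* using $\mathrm{poly}(\kappa)$ bits, and two conflicting valid openings yield a collision. The next lemma is the standard rewinding argument. In it, the verifier tosses coins and draws samples only when it first needs them.

**Lemma 3.1 (Binding).** *Suppose a polynomial-time verifier sends a random hash key, and a polynomial-size prover later sends a digest for a string of length $n_0\le\mathrm{poly}(N)$. For every polynomial $p=p(N)$ there is a random string $\widetilde X$ with two properties.*

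- *Given the execution up to the digest, $\widetilde X$ is independent of the rest of the execution.*
- *The rest of the execution contains a valid opening that disagrees with $\widetilde X$ with probability at most $1/p+\mathrm{negl}(N)$.*

*Proof.* Run $n_0p$ additional independent continuations from the digest onward. Set each bit of $\widetilde X$ to its first validly opened value in these continuations, or to $0$ if there is none.

Together with the real continuation, we have $n_0p+1$ exchangeable runs. At most $n_0$ of them validly open a position that no other run validly opens. So the real one does so with probability below $1/p$. Any other disagreement yields a collision. The experiment has polynomial size once its samples from $D$ are hard-wired by averaging, so a collision has negligible probability. ∎

**Theorem 3.2 (PCPs of proximity [BGHSV05]).** *Let $\mathcal L$ be a polynomial-time language of pairs $(z,Y)$, and let $\delta_1>0$ be a constant. There is a verifier that reads $z$, has oracle access to $Y$ and to a proof, and runs in time $\mathrm{poly}(|z|,\log|Y|)$, such that:*

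- *If $(z,Y)\in\mathcal L$, a proof computable in polynomial time is always accepted.*
- *If $Y$ is $\delta_1$-far in relative Hamming distance from every $Y'$ with $(z,Y')\in\mathcal L$, every proof is rejected with probability at least $1/2$.*

### 3.2 Information-Theoretic Tools

The Hellinger distance is given by $H(P,P')^2=\sum_\omega(\sqrt{P(\omega)}-\sqrt{P'(\omega)})^2$. It is a metric, and its square is convex.

**Lemma 3.3 ([BJKS04]).**

*(i) If $V$ is a uniform bit and $\Psi$ has law $\Psi_v$ given $V=v$, then $I(\Psi;V)=\Omega(H(\Psi_0,\Psi_1)^2)$.*

*(ii) If $\Psi_{uv}$ is the transcript law of a private-coin two-party protocol on inputs $u,v$, then $H(\Psi_{01},\Psi_{10})=H(\Psi_{00},\Psi_{11})$.*

**Theorem 3.4 ([HLPS19, Remark 3 and Section 7]).** *Let $(U_i,V_i)$ be finitely many i.i.d. pairs of uniform bits with correlation $\varrho$, meaning $\Pr[U_i=V_i]=(1+\varrho)/2$. Let $\Psi^\varrho$ be the transcript of a private-coin protocol in which Alice holds $U$ and Bob holds $V$. Then*
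$$\mathrm{KL}(\Psi^\varrho\,\|\,\Psi^0)\le\varrho^2\, I(\Psi^\varrho;U,V).$$

## 4 Identity Testing with Little Access to the Reference

The testers in this section draw samples from $D$. They learn about a reference distribution $Q$ only through an oracle $F(Q,\cdot)$, where $F$ is a deterministic polynomial-time function.

**Proposition 4.1.** *There are testers that use $\widetilde O(s)$ samples and access the oracle as follows.*

1. *One round of queries, each of $O(\log N)$ bits. The queries and answers have total length $\widetilde O(C)$.*
2. *One round of queries, of total length $\widetilde O(C)$. The answers have total length $\ell$.*
3. *For any $g\in[1,G]$, two rounds of queries, of total length $\widetilde O(C/g)$. The answers have total length $\widetilde O(Cg)$. For $g=G$ there is only one round, and its queries consist of $\widetilde O(1)$ random bits.*

*If $\mathrm{TV}(D,Q)\ge\rho/4$, the testers accept with negligible probability. If $Q$ is the empirical distribution of $m'=\Theta(\ell N/\rho^2)$ independent samples from $D$, then with all but negligible probability $\mathrm{TV}(D,Q)\le\rho/4$ and the testers accept. The running time is quasi-linear in $s$ plus the length of the queries and answers.*

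### 4.1 A Single Trial

Let $\eta$ be a small constant, and let $A$ be a constant that is sufficiently large given $\eta$. We choose a block size $B$ and a sampling rate $\alpha$.

- If $s\le N$, let $B=1$, and let $\alpha$ be the smallest power of two that is at least $C/s$. Here $C\le s$, so $\alpha\le1$.
- If $s>N$, let $B=\lceil N/C\rceil$ and $\alpha=1$. Here $1\le C\le N$.

Put
$$n=2\lceil N/B\rceil\le \frac{4N}{B},\qquad m=As,\qquad \mu=\frac{m\rho^2}{768B}.$$
The *seed* of a trial has $O(\log N)$ bits. It specifies a 4-wise independent function $\sigma:[N]\to\{\pm1\}$ and, independently, a pairwise independent function $u:[n]\to[1/\alpha]$.

**Compressing.** Map $y\in[N]$ to $h_\sigma(y)=(\lceil y/B\rceil,\sigma(y))$, viewed as an element of $[n]$. Define
$$D'=\tfrac12\big(h_\sigma(D)+U_{[n]}\big),\quad Q'=\tfrac12\big(h_\sigma(Q)+U_{[n]}\big),\quad d_x=mD'(x),\quad q_x=mQ'(x).$$
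The tester simulates $\mathrm{Poi}_m$ samples from $D'$, and obtains independent counts $K_x\sim\mathrm{Poi}_{d_x}$. It aborts in the negligible event that this takes more than $2m$ samples.

**Subsampling.** For $g\in[1,G]$, let $S=\{x:u(x)\le\lceil gq_x\rceil\}$. Then $x\in S$ with probability $\pi_x=\min\{1,\alpha\lceil gq_x\rceil\}\ge\alpha$. The statistic is
$$T=\sum_{x\in S}\frac{(K_x-q_x)^2-K_x}{\pi_xq_x}.$$

We always have $q_x\ge m/(2n)\ge As/(8N)$. The parameters also satisfy
$$\frac n\alpha\le\eta\mu^2,\qquad\frac1\alpha\le\eta\mu,\qquad\frac1{\alpha q_x}\le\eta\mu.\tag{1}$$
For $s\le N$, this follows from $n=2N$, $1/\alpha\le s^2\rho^4/N$ and $\mu=As\rho^2/768$. For $s>N$, it follows from $n\le4C$, $q_x\ge1$ and $\mu\ge A\sqrt C/1536$.

**Claim 4.2.** *Fix $\sigma$, and let $\Delta_x=d_x-q_x$. Each of the following holds with probability $1-O(\sqrt\eta)$.*

*(i) If $\sum_x\Delta_x^2/q_x\le\eta\mu$, then $T\le\mu/4$.*

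*(ii) If $\sum_{x:\Delta_x<0}\Delta_x^2/q_x\ge\mu$, then $T\ge3\mu/8$.*

*Proof.* The variable $(K_x-q_x)^2-K_x$ has mean $\Delta_x^2$ and variance $2d_x^2+4d_x\Delta_x^2$. So, given $S$, the mean of $T$ is $M=\sum_{x\in S}\Delta_x^2/(\pi_xq_x)$. Using $d_x\le q_x+|\Delta_x|$ and (1),
$$\mathrm{Var}[T\mid S]\le4\sum_{x\in S}\frac{q_x^2+\Delta_x^2+q_x\Delta_x^2+|\Delta_x|^3}{\pi_x^2q_x^2}\le4\sum_{x\in S}\pi_x^{-2}+8\eta\mu M+4\sqrt{\eta\mu}\,M^{3/2}.$$
The expectation of $\sum_{x\in S}\pi_x^{-2}$ is at most $n/\alpha\le\eta\mu^2$. Apply Chebyshev's inequality and average over $S$. This gives $|T-M|\le\max\{M,\mu\}/8$, except with probability $O(\sqrt\eta)$.

In case (i), Markov's inequality gives $M\le\mu/8$ except with probability $8\eta$.

In case (ii), let $M^-$ be the part of $M$ that comes from elements with $\Delta_x<0$. Then $\mathbb E M^-\ge\mu$. A term of $M^-$ with $\pi_x=1$ is constant. Any other term is at most $q_x/\pi_x\le1/\alpha\le\eta\mu$. By pairwise independence, $\mathrm{Var}[M^-]\le\eta\mu\,\mathbb EM^-$. Hence $M\ge M^-\ge\mu/2$, except with probability $4\eta$. ∎

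**Claim 4.3 (Domain compression, after [ACHST20]).** *If $\mathrm{TV}(D,Q)\ge\rho/4$, then the hypothesis of Claim 4.2(ii) holds with probability at least $1/12$ over $\sigma$.*

*Proof.* Let $z_j$ be the $\ell_2$ norm of $D-Q$ on the $j$-th block, and let $z=\sum_jz_j$. Then $z\ge2\,\mathrm{TV}(D,Q)/\sqrt B$. Let $W_j=|\sum_{y}\sigma(y)(D(y)-Q(y))|$, where the sum is over that block, and let $W=\sum_jW_j$. Then $W\le2\,\mathrm{TV}(h_\sigma(D),h_\sigma(Q))$.

We have $\mathbb EW_j^2=z_j^2$ and $\mathbb EW_j^4\le3z_j^4$, so Hölder's inequality gives $\mathbb EW_j\ge z_j/\sqrt3$. Thus $\mathbb EW\ge z/\sqrt3$, while $\mathbb EW^2\le z^2$. By the Paley–Zygmund inequality, $W\ge z/\sqrt{12}$ with probability at least $1/12$.

In that event $\mathrm{TV}(D',Q')^2\ge\rho^2/(768B)$. By Cauchy–Schwarz, $\sum_{\Delta_x<0}\Delta_x^2/q_x\ge m\,\mathrm{TV}(D',Q')^2\ge\mu$. ∎

Say that $Q$ *fits* $D$ if $\Delta_x^2/q_x\le m\rho^2/(AN)$ for all $\sigma$ and $x$. In this case $\sum_x\Delta_x^2/q_x\le3072\mu/A\le\eta\mu$. Also $(d_x/q_x-1)^2\le 8/A$, so $q_x/2\le d_x\le2q_x$.

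**Claim 4.4.** *Let $Q$ be the empirical distribution of $m'=\Theta(\ell N/\rho^2)$ samples from $D$, with a large enough constant. With all but negligible probability, $Q$ fits $D$ and $\mathrm{TV}(D,Q)\le\rho/4$.*

*Proof.* Let $p$ and $\hat p$ be the masses of $h_\sigma^{-1}(x)$ under $D$ and $Q$. By Bernstein's inequality, $(p-\hat p)^2=O(\ell/m')\cdot(\hat p+\ell/m')$ except with probability $2e^{-\ell}$. Since $\ell/m'\le1/n$,
$$\frac{\Delta_x^2}{q_x}=\frac m2\cdot\frac{(p-\hat p)^2}{\hat p+1/n}=O\Big(\frac{m\ell}{m'}\Big).$$
Take a union bound over the polynomially many pairs $(\sigma,x)$. The bound on $\mathrm{TV}(D,Q)$ is the standard guarantee for the empirical distribution. ∎

### 4.2 Three Ways to Evaluate the Statistic

*Proof of Proposition 4.1.* A trial *passes* if $T$ is evaluated and is at most $\mu/3$. The gap in Claim 4.2 lets us compute with $O(\log N)$ bits of precision. Below we bound the expected length of every list, assuming that $Q$ fits $D$. If a list would exceed $1/\eta$ times its bound, it is not sent and the trial fails.

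Call $x$ *heavy* if $gq_x>1$, and *light* otherwise. On a *seed query*, the oracle returns the pairs $(x,q_x)$ for all heavy $x\in S$, and the sum of $q_x$ over all light $x\in S$. The expected number of pairs is at most $\min\{n,2g\alpha m\}=O(Cg)$. On a *point query*, which consists of a seed and an element $x$, the oracle returns $q_x$.

The light elements of $S$ are exactly the unlisted elements with $u(x)=1$. Their contribution to $T$ is
$$\frac1\alpha\sum_{\text{light }x\in S}\Big(\frac{K_x(K_x-1)}{q_x}-2K_x+q_x\Big).$$
So after a seed query, the tester lacks only the values $q_x$ for light $x\in S$ with $K_x\ge2$.

*Item 3.* Make a seed query, and then point queries for these elements. If $g=G$, then $q_x\ge As/(8N)>1/G$, so no element is light and there is no second round. Otherwise $s\le N$, and the expected number of point queries is at most
$$\alpha\sum_{\text{light }x}d_x^2/2\ \le\ 2\alpha\sum_{\text{light }x}q_x^2\ \le\ 2\alpha m/g=O(C/g).$$

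*Item 1.* Take $g=1$. Along with the seed query, make point queries for all $x$ with $u(x)=1$ and $K_x\ge2$. Their expected number is at most $\min\{n,\alpha m\}=O(C)$.

*Item 2.* Take $g=1$. The single query contains the seed and all pairs $(x,K_x)$ with $u(x)\le\ell K_x$. The expected number of pairs is at most $\min\{n,\ell\alpha m\}=O(\ell C)$.

If some $x\in S$ with $q_x>\ell$ is missing from the query, the oracle answers "fail". Otherwise every missing $x\in S$ has $u(x)\le\ell$, and hence $K_x=0$. The oracle then computes $T$ and answers "pass" or "fail". When $Q$ fits $D$, with all but negligible probability every $x$ with $q_x>\ell$ has $K_x\ge q_x/4$. Then $\ell K_x\ge\lceil q_x\rceil$, so no such element of $S$ is missing.

In all three versions, take $\eta$ small enough. If $Q$ fits $D$, a trial fails with probability at most $0.01$, by Claim 4.2(i) and Markov's inequality for the list lengths. If $\mathrm{TV}(D,Q)\ge\rho/4$, a trial fails with probability at least $0.08$, by Claims 4.2(ii) and 4.3. The tester runs $\ell$ independent trials in parallel, and accepts if at most $0.04\ell$ of them fail. The Chernoff bound and Claim 4.4 complete the proof. ∎

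## 5 The Argument Systems

We now prove Theorem 1.1. Let $\mathcal M$ be the machine that estimates $\mathrm{TV}(Q,\Pi)$ within $\rho/5$, and accepts if the estimate is at most $\varepsilon_c+\rho/2$. A *log* $\Lambda$ is a list of oracle queries with answers. Call $(Q,\Lambda)$ *valid* if $Q$ is a distribution described by $N$ counts that sum to $m'$, $\mathcal M$ accepts $Q$, and all answers in $\Lambda$ agree with $F(Q,\cdot)$.

**Checking a log.** Let $\mathrm{Enc}$ be a binary code with constant rate, constant relative distance $\delta_0$ and quasi-linear encoding time [Spi96]. Let $\mathrm{Dec}(X)$ be the message whose encoding is at relative distance less than $\delta_0/2$ from $X$, or $\bot$ if there is none.

Apply Theorem 3.2, with $\delta_1=\delta_0/5$, to the strings $(\mathrm{Enc}(Q),\mathrm{Enc}(\Lambda))$ with $(Q,\Lambda)$ valid. The two parts are repeated so that they have equal length. The explicit input holds the numerical parameters and $|\Lambda|$. Repeating the verifier $\ell$ times gives the *log check*.

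Given $\Lambda$, the log check reads $\mathrm{polylog}(N)$ bits of a string $X$ and of a proof, and runs in time $\widetilde O(|\Lambda|)$. If $(\mathrm{Dec}(X),\Lambda)$ is not valid, it accepts with probability at most $2^{-\ell}$. Indeed, if the combined string is $\delta_1$-close to the language, then each half is $2\delta_0/5$-close to the corresponding half of a valid pair.

In both protocols below, the honest prover takes $Q$ to be the empirical distribution of $m'$ samples. The verifier accepts if all openings are valid, all log checks accept, and the tester accepts. It rejects any message that is too long.

> **Protocol I (Items 2 and 3).**
> 1. V sends a hash key. P sends a digest of $X=\mathrm{Enc}(Q)$.
> 2. V runs the corresponding tester from Proposition 4.1, and P answers its queries. Let $\Lambda$ be the resulting log. With its last answers, P sends a digest of a proof for the log check on $\Lambda$.
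> 3. V sends coins for the log check. P opens the bits that the check reads.

> **Protocol II (Item 1).**
> 1. V sends a hash key.
> 2. P sends a digest of a single string. It contains $X=\mathrm{Enc}(Q)$ and, for each of the $\mathrm{poly}(N)$ possible queries $y$, the answer $F(Q,y)$ and a proof for the log $(y,F(Q,y))$. Each answer is padded to the maximal length for its type of query.
> 3. V sends the tester's queries and coins for the log check.
> 4. For each query, P opens the answer and the bits read by its log check.

**Complexity.** Protocol I has $4+2r$ messages, where $r\le2$ is the number of query rounds. Its communication is the length of the log plus $\mathrm{poly}(\kappa)$. For $g=G$, the verifier sends only coin tosses. Protocol II opens $\widetilde O(C)$ bits. The stated bounds follow from Proposition 4.1.

**Completeness.** Let $\mathrm{TV}(D,\Pi)\le\varepsilon_c$. With all but negligible probability, the tester accepts and $\mathrm{TV}(Q,\Pi)\le\varepsilon_c+\rho/4$. Then $\mathcal M$ accepts $Q$, and every log check accepts.

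**Soundness.** Let $\mathrm{TV}(D,\Pi)\ge\varepsilon_f$. Fix a polynomial-size prover and a polynomial $p$, and apply Lemma 3.1 to each digest. Except with probability $2/p+\mathrm{negl}(N)$, all valid openings agree with the extracted strings. Let $\widetilde Q$ be the decoding of the extracted $X$.

The coins of the log checks are independent of the extracted strings and of the logs. (In Protocol II, we take the logs from the extracted string.) So, except with a further negligible probability, acceptance implies that $\widetilde Q$ forms a valid pair with every checked log.

In that case $\mathcal M$ accepts $\widetilde Q$. Hence $\mathrm{TV}(\widetilde Q,\Pi)\le\varepsilon_c+0.7\rho$, and so $\mathrm{TV}(D,\widetilde Q)\ge\rho/4$. Moreover, the tester has accepted with oracle $F(\widetilde Q,\cdot)$. Its coins and samples are drawn after the first digest, so they are independent of $\widetilde Q$. By Proposition 4.1, this event has negligible probability. Since $p$ was arbitrary, Theorem 1.1 follows. ∎

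## 6 The Lower Bound

In this section, $x\lesssim y$ means $x\le\ell^{O(1)}y$, with an absolute constant in the exponent.

### 6.1 Switches

Fix a private-coin protocol in which Alice holds $(q_1,\dots,q_N)$ and sends at most $b$ bits, while Bob holds $(K_1,\dots,K_N)$ and sends at most $a$ bits. For a discrete distribution $P$, let $\Psi(P)$ be the law of the transcript when the pairs $(q_i,K_i)$ are i.i.d. from $P$.

**Definition 6.1.** A *switch* for $P$ is a signed measure
$$\Sigma=h\,(\mathbf 1_x-\mathbf 1_y)\otimes(\beta_1-\beta_0),$$
where $h$ is real, $x,y$ are values for Alice, and $\beta_0,\beta_1$ are distributions over values for Bob. It comes with numbers $\gamma,r,c>0$ such that each of the measures
$$\gamma\,(\mathbf 1_x+\mathbf 1_y)\otimes(\beta_0+\beta_1),\qquad r\,\mathbf 1_y\otimes(\beta_0+\beta_1),\qquad c\,(\mathbf 1_x+\mathbf 1_y)\otimes\beta_0\tag{2}$$
is pointwise at most $P$. Its *cost* is
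$$\mathrm{cost}(\Sigma)=|h|\sqrt{\frac1\gamma\Big(\frac ar+\frac bc\Big)}.$$

**Lemma 6.2.** *Let $P'$ be a distribution with $P'\ge P/2$. Suppose that $\|P'-P-\sum_j\Sigma_j\|\le\zeta$ for finitely many switches $\Sigma_j$ for $P$. Then*
$$\mathrm{TV}(\Psi(P),\Psi(P'))\le O\Big(\sum_j\mathrm{cost}(\Sigma_j)\Big)+N\zeta.$$

*Proof.* We first show that for one switch $\Sigma$, any distribution $\bar P\ge P/4$, and any $R\ge24|h|/\gamma$,
$$\mathrm{TV}\big(\Psi(\bar P),\Psi(\bar P+\Sigma/R)\big)=O(\mathrm{cost}(\Sigma)/R).\tag{3}$$

*Types.* Write $\bar P$ as $1/12$ times the sum of the measures in (2), plus a nonnegative remainder. Accordingly, generate coordinate $i$ by first drawing a type $Z_i$. In the first three types we draw bits $U_i,V_i$. Alice gets $x$ if $U_i=0$ and $y$ if $U_i=1$, and Bob gets a private sample from $\beta_{V_i}$.

- *Square*, with probability $\gamma/3$: $U_i$ and $V_i$ are uniform and independent.
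- *Row*, with probability $r/6$: $U_i=1$ and $V_i$ is uniform.
- *Column*, with probability $c/6$: $V_i=0$ and $U_i$ is uniform.
- *Other*: the pair $(q_i,K_i)$ is drawn from the remainder, and is recorded in $Z_i$.

Adding $\Sigma/R$ changes only the square type, whose bits acquire a correlation $\varrho$ with $|\varrho|=12|h|/(R\gamma)\le1/2$. Given $Z=(Z_i)_i$, the parties can generate their inputs privately from their own square bits. Let $W_i$ consist of $Z_i$ and, for a square coordinate, also $(U_i,V_i)$. Theorem 3.4 and the convexity of KL divergence give
$$\mathrm{KL}\big(\Psi(\bar P+\Sigma/R)\,\|\,\Psi(\bar P)\big)\le\varrho^2I(\Psi;W\mid Z).$$
Here and below, the transcript $\Psi$ is generated under $\bar P+\Sigma/R$. The coordinates are independent, so the chain rule gives
$$I(\Psi;W\mid Z)\le\sum_iI(\Psi;W_i\mid Z_i,W_{-i})=\frac\gamma3\sum_iI(\Psi;U_i,V_i\mid Z_i=\text{square},W_{-i}).\tag{4}$$

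*One coordinate.* Fix $i$ and a value of $W_{-i}$. The other coordinates can now be generated privately, so we have a private-coin protocol on the inputs $(U_i,V_i)=(u,v)$. Its transcript laws $\Psi_{uv}$ do not depend on which of the first three types produced $(u,v)$. Put
$$H_i=H(\Psi_{10},\Psi_{11}),\qquad H_i'=H(\Psi_{00},\Psi_{10}).$$
By Lemma 3.3(ii) and the triangle inequality, all four laws are within $H_i+H_i'$ of $\Psi_{10}$.

In the square type, each pair $(u,v)$ has probability at least $1/8$. So the mixture $\bar\Psi$ of the four laws satisfies $\Psi_{uv}\le8\bar\Psi$. Using the convexity of $H^2$ in the last step,
$$\mathrm{KL}(\Psi_{uv}\|\bar\Psi)\le\sum_\omega\frac{(\Psi_{uv}(\omega)-\bar\Psi(\omega))^2}{\bar\Psi(\omega)}\le(1+\sqrt8)^2H(\Psi_{uv},\bar\Psi)^2=O(H_i^2+H_i'^2).$$
Hence (4) is $O(\gamma)\sum_i\mathbb E[H_i^2+H_i'^2]$, where the expectation is over $W_{-i}$.

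*Charging the parties.* Given $W$, the bits $V_i$ of the row coordinates are independent of each other, and of Alice's input and coins. Given Alice's input and coins, the transcript has entropy at most $a$. Therefore
$$a\ \ge\ \frac r6\sum_iI(\Psi;V_i\mid Z_i=\text{row},W_{-i})=\Omega(r)\sum_i\mathbb EH_i^2,$$
by Lemma 3.3(i). Symmetrically, $b\ge\Omega(c)\sum_i\mathbb EH_i'^2$. The divergence is thus $O(\varrho^2\gamma\,(a/r+b/c))$, and Pinsker's inequality gives (3).

*Many switches.* Take a large integer $R$. For $0\le t\le R$ let $P_t=P+\frac tR(P'-P)$, so that $P_t\ge P/2$. Starting from $P_t$, add the measures $\Sigma_j/R$ one at a time. Since $|\Sigma_j|\le(|h_j|/\gamma_j)P$, all intermediate measures are distributions that dominate $P/4$, once $R$ is large enough. So (3) applies to each addition.

The last of these measures is within $\zeta/R$ of $P_{t+1}$. Replacing it by $P_{t+1}$ changes the transcript law by at most $N\zeta/R$. Summing over $t=0,\dots,R-1$ proves the lemma. ∎

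### 6.2 The Hard Instances

Let $\lambda=2s/N$. If $\ell^{-7}<\lambda<\ell^7$, increase $s$ until $\lambda=\ell^7$. The verifier can ignore the extra samples, and $C$ and $G$ change only by polylogarithmic factors. We may also assume $C\ge\ell^{32}$, since otherwise Theorem 1.2 is trivial. Two cases remain, and in each we fix an interval $J$ of length $w$.

- **Sparse case:** $\lambda\le\ell^{-7}$ and $C=2/(\lambda\rho^4)$. Let $J=[\lambda/2,1]$.
- **Dense case:** $\lambda\ge\ell^7$ and $C=4/(\lambda^2\rho^4)$. Let $J$ be centered at $\lambda$, with $w=\sqrt\lambda/\ell$.

Put $\delta=32\rho\lambda$. In both cases $\lambda\pm\delta\in J$ and $\delta/w\le\ell^{-6}$. The perturbation we want to hide is
$$\phi=\tfrac12\mathbf 1_{\lambda-\delta}+\tfrac12\mathbf 1_{\lambda+\delta}-\mathbf 1_\lambda.$$

**Claim 6.3.** *There is a signed measure $\nu$, supported on points $z_0,\dots,z_\ell\in J$, with total mass zero and first moment zero, such that $\|\nu\|\le\theta:=4\ell^5\delta^2/w^2$ and $\|\int\mathrm{Poi}_z\,d(\phi-\nu)(z)\|$ is negligible.*

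*Proof.* Choose the points to maximize $\prod_{i<j}|z_i-z_j|$. Their Lagrange basis polynomials $f_j$ then satisfy $|f_j|\le1$ on $J$, since otherwise moving $z_j$ would increase the product. Markov's polynomial inequality says that a polynomial of degree at most $\ell$ that is bounded by $1$ on $J$ has derivative at most $2\ell^2/w$ there. Applying it twice gives $|f_j''|\le4\ell^4/w^2$.

Set $\nu(z_j)=\int f_j\,d\phi$. Then $|\nu(z_j)|\le2\ell^4\delta^2/w^2$, and $\chi=\phi-\nu$ annihilates all polynomials of degree at most $\ell$. In particular, the mass and first moment of $\nu$ vanish, as those of $\phi$ do.

Let $v=1$ in the sparse case and $v=\lambda$ in the dense case, so that $(z-v)^2\le v$ on $J$. We use Cauchy–Schwarz, the bound $\|\chi\|\le3$, and the identity $\sum_k\mathrm{Poi}_z(k)\mathrm{Poi}_{z'}(k)/\mathrm{Poi}_v(k)=e^{(z-v)(z'-v)/v}$. They give
$$\Big\|\int\mathrm{Poi}_z\,d\chi\Big\|^2\le\sum_k\frac{(\int\mathrm{Poi}_z(k)\,d\chi)^2}{\mathrm{Poi}_v(k)}=\sum_{j>\ell}\frac{(\int(z-v)^j\,d\chi)^2}{j!\,v^j}\le\sum_{j>\ell}\frac9{j!}.\qquad∎$$

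**The prior.** We define a grid $\Gamma$ and a distribution $p$ with mean $\lambda$ and $p(\lambda)\ge0.7$.

In the sparse case, $\Gamma$ consists of the $z_j$ and the *dyadic points* $2^i\lambda<64$, for $i\ge0$. It has at most $2\ell$ points, and consecutive points differ by a factor of at most $2$. Give each $\tau\in\Gamma$ the weight $\lambda/(20\ell\tau)$. These weights total at most $1/5$, and their first moment about $\lambda$ is at most $\lambda/10$ in absolute value. Cancel this moment by adding weight at most $1/10$ at $0$ or at $2\lambda$. Put the remaining weight on $\lambda$.

In the dense case, $\Gamma$ consists of $\lambda$, the $z_j$, and their reflections $2\lambda-z_j$. Give each point other than $\lambda$ the weight $1/(20\ell)$, and put the rest on $\lambda$.

**The two laws.** We define pairs $(q,d)$ of a predicted rate and a true rate. In the YES law, $q\sim p$ and $d=q$. The NO law is obtained from it by two modifications.

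1. Move mass $1/8$ from $(\lambda,\lambda)$ to each of $(\lambda,\lambda-\delta)$ and $(\lambda,\lambda+\delta)$. This adds $\phi/4$ to the law of $d$.
2. Subtract $\nu/4$ from the law of $d$. Since $\nu$ has total mass zero, this can be done by a flow between consecutive points of $\Gamma\cap J$, with at most $\theta/8$ on each edge. A flow from $\tau$ to its neighbor $\tau'$ moves that much mass from $(\tau,\tau)$ to $(\tau,\tau')$.

We have $\theta\le4\lambda/\ell^2$ in the sparse case and $\theta\le4\ell^{-7}$ in the dense case. So every pair $(\tau,\tau)$ keeps at least half of its mass. In both laws, $\mathbb Ed=\lambda$.

Draw $N$ independent pairs $(q_i,d_i)$. Let $Q$ and $D$ be the distributions proportional to $(q_i)_i$ and $(d_i)_i$, with the convention that a zero vector gives $U_{[N]}$. Put $\varepsilon_0=\mathbb E|q-\lambda|/(2\lambda)$, which is at most $0.3$, and choose any $\varepsilon_c\in[\varepsilon_0+\rho/4,\ \varepsilon_0+\rho/2]$.

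**Claim 6.4.** *With probability $1-o(1)$, we have $\sum_id_i\ge3s/2$, and $\mathrm{TV}(D,U_{[N]})$ is at most $\varepsilon_c$ in the YES case and at least $\varepsilon_c+\rho$ in the NO case.*

*Proof.* Under both laws $\mathbb E(d-\lambda)^2=O(\lambda)$. This is because $0\le d\le64$ in the sparse case, and $|d-\lambda|\le\sqrt\lambda$ in the dense case. So $\frac1{N\lambda}\sum_id_i$ and $\frac1{N\lambda}\sum_i|d_i-\lambda|$ have standard deviation $O(1/\sqrt s)=o(\rho)$. With probability $1-o(1)$, the first of them is $1\pm o(\rho)$, and
$$\mathrm{TV}(D,U_{[N]})=\mathbb E|d-\lambda|/(2\lambda)\pm o(\rho).$$
In the YES case the main term is $\varepsilon_0$. The two modifications increase $\mathbb E|d-\lambda|$ by at least $(\delta-\theta w)/4\ge\delta/8$. So in the NO case the main term is at least $\varepsilon_0+2\rho$. ∎

### 6.3 Decomposing the Perturbation

Let $K\sim\mathrm{Poi}_d$. Let $P$ and $P'$ be the laws of $(q,K)$ in the YES and NO cases. Then $P'\ge P/2$, and
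$$P'-P=\sum_{\tau\in\Gamma\cap J}\mathbf 1_\tau\otimes E_\tau,$$
where each $E_\tau$ is a signed measure of total mass zero. By Claim 6.3, $\sum_\tau E_\tau=\frac14\int\mathrm{Poi}_z\,d(\phi-\nu)$ has negligible norm. So for any fixed $\tau^*$, the difference $P'-P$ is negligibly close to
$$\sum_{\tau\in\Gamma\cap J}(\mathbf 1_\tau-\mathbf 1_{\tau^*})\otimes E_\tau.\tag{5}$$

The flow contributes to $E_\tau$ at most two terms $\mathrm{Poi}_{\tau'}-\mathrm{Poi}_\tau$, with coefficients at most $\theta/8$. The first modification contributes only to $E_\lambda$, and its contribution at $k$ has absolute value at most $\frac{\delta^2}8\max_{|z-\lambda|\le\delta}|\partial_z^2\mathrm{Poi}_z(k)|$. We will use the identities
$$\partial_z^2\mathrm{Poi}_z(k)=\mathrm{Poi}_z(k-2)-2\mathrm{Poi}_z(k-1)+\mathrm{Poi}_z(k)=\frac{(k-z)^2-k}{z^2}\,\mathrm{Poi}_z(k).\tag{6}$$

**Claim 6.5.** *For every $g\in[1,G]$, the measure (5) is negligibly close to a finite sum of switches for $P$, whose total cost is $\lesssim\sqrt{(ga+b/g)/C}$.*

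*Proof in the dense case.* Here $g=1$. Take $\tau^*=\lambda$. Let $I=\{k:|k-\lambda|\le\ell\sqrt\lambda\}$, and let $\beta$ be $\mathrm{Poi}_\lambda$ conditioned on $I$. For $z\in J$, the mass of $\mathrm{Poi}_z$ outside $I$ is negligible. For $k\in I$,
$$\ln\frac{\mathrm{Poi}_z(k)}{\mathrm{Poi}_\lambda(k)}=\frac{(k-\lambda)(z-\lambda)}\lambda+O\Big(\frac{k(z-\lambda)^2}{\lambda^2}\Big)=O(1).$$
Together with (6) and $\theta\lesssim\delta^2/\lambda$, this shows that $|E_\tau|\le(h/2)\beta$ on $I$, for some $h\lesssim\delta^2/\lambda$.

The measure $E'_\tau=E_\tau|_I-E_\tau(I)\beta$ has mass zero, is negligibly close to $E_\tau$, and satisfies $|E'_\tau|\le h\beta$. So $\beta_0=\beta$ and $\beta_1=\beta+E'_\tau/h$ are distributions bounded by $2\beta$. Since $P(\tau,\cdot)\ge\Omega(1/\ell)\,\beta$ for all $\tau\in\Gamma$, the measure $(\mathbf 1_\tau-\mathbf 1_\lambda)\otimes E'_\tau$ is a switch with $\gamma,r,c=\Omega(1/\ell)$. Its cost is
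$$\lesssim\frac{\delta^2}{\lambda}\sqrt{a+b}=O\Big(\sqrt{(a+b)/C}\Big).$$
There are $O(\ell)$ such switches. ∎

*Proof in the sparse case.* Let $\tau^*\in[32,64)$ be the largest dyadic point. Write $k'=\max\{k-2,0\}$. Every $\tau\in\Gamma\cap J$ is at most $1$, its neighbors are at most $2\tau$, and $\theta\lesssim\delta^2$. With (6), this gives
$$|E_\tau(k)|\lesssim\delta^2\,\frac{(2\tau)^{k'}}{k'!}.\tag{7}$$
Write $E_\tau=\sum_{k\ge1}E_\tau(k)(\mathbf 1_k-\mathbf 1_0)$. By (7), the terms with $k>\ell$ are negligible, and we drop them.

We route each $\tau$ to $\tau^*$ along a path in $\Gamma$. Let $t=\max\{\tau,1/g\}$. The first hop goes from $\tau$ to the dyadic point in $[16t,32t)$. Each later hop doubles the current point. Since $\tau\ge\lambda/2$ and $1/g\ge1/G=\lambda/2$, every hop $x\to y$ satisfies
$$\tau\le x<y<64,\qquad xy\ge16\tau^2,\qquad\frac1{xy}\le\frac g\lambda,\qquad\frac yx\le\frac{64}{g\lambda}.\tag{8}$$
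By telescoping, what remains of (5) is the sum of the measures
$$\Sigma=E_\tau(k)\,(\mathbf 1_x-\mathbf 1_y)\otimes(\mathbf 1_k-\mathbf 1_0),$$
over all $\tau$, all hops $x\to y$ on the path of $\tau$, and all $1\le k\le\ell$.

For $z\in\Gamma$ and $j\ge0$ we have $P(z,j)\gtrsim\lambda z^{j-1}/j!$. Also $x^{k-1}/k!\le y^{k-1}/k!\le e^{64}/y$. So $\Sigma$ is a switch with
$$\gamma\gtrsim\frac{\lambda x^{k-1}}{k!},\qquad r\gtrsim\frac{\lambda y^{k-1}}{k!},\qquad c\gtrsim\frac\lambda y.$$
For $k\ge2$, the bounds (7) and (8) give
$$\mathrm{cost}(\Sigma)^2\lesssim\frac{\delta^4k^4}{\lambda^2}\left[\frac a{xy}\Big(\frac{4\tau^2}{xy}\Big)^{k-2}+\frac{by}x\cdot\frac{(4\tau^2/x)^{k-2}}{k!}\right]\lesssim\frac{k^4}{4^k}\cdot\frac{\delta^4}{\lambda^2}\Big(\frac a{xy}+\frac{by}x\Big).$$
Here we used $4\tau^2/(xy)\le1/4$, $4\tau^2/x\le4$ and $4^k/k!=O(4^{-k})$. For $k=1$ we have $\mathrm{cost}(\Sigma)^2\lesssim(\delta^4/\lambda^2)(a+by)$, which obeys the same bound because $x,y<64$.

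By (8), and since $\delta^4/\lambda^3=O(1/C)$,
$$\mathrm{cost}(\Sigma)\lesssim\frac{k^2}{2^k}\sqrt{\frac{ga+b/g}{C}}.$$
Sum over $k$, over the $O(\ell)$ values of $\tau$, and over the $O(\log N)$ hops on each path. ∎

### 6.4 Proof of Theorem 1.2

Given a verification protocol, define a two-party protocol as follows. Alice computes $Q$ from $(q_i)_i$ and runs the honest prover on $Q$. Bob forms a list with $K_i$ copies of each $i$, shuffles it, and runs the verifier on its first $s$ entries. He rejects if the list is too short. Finally he announces the verdict, which costs one extra bit.

Given the rates and the length of the list, its entries are i.i.d. from $D$. By Claim 6.4, the list is long enough with probability $1-o(1)$.

In the YES case $Q=D$. By Claim 6.4 and completeness, Bob accepts with probability at least $2/3-o(1)$. In the NO case, by Claim 6.4 and soundness, he accepts with probability at most $1/3+o(1)$. Fix the public coins so that this gap is preserved. The result is a private-coin protocol with $\mathrm{TV}(\Psi(P),\Psi(P'))\ge1/4$.

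Now apply Lemma 6.2 and Claim 6.5, with $a+1$ in place of $a$. For every $g\in[1,G]$,
$$\frac14\le\ell^{O(1)}\sqrt{\frac{g(a+1)+b/g}{C}}+o(1).$$
Rearranging proves the theorem. ∎

## References

- [ACHST20] J. Acharya, C. Canonne, Y. Han, Z. Sun, H. Tyagi. Domain compression and its application to randomness-optimal distributed goodness-of-fit. COLT 2020.
- [ADK15] J. Acharya, C. Daskalakis, G. Kamath. Optimal testing for properties of distributions. NeurIPS 2015.
- [AMN19] A. Andoni, T. Malkin, N. Shekel Nosatzki. Two party distribution testing: communication and security. ICALP 2019.
- [BGHSV05] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Short PCPs verifiable in polylogarithmic time. CCC 2005.
- [BJKS04] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. JCSS, 2004.
- [CG18] A. Chiesa, T. Gur. Proofs of proximity for distribution testing. ITCS 2018.
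- [DDTZ26] E. Du, C. Dwork, P. Tankala, L. Zhang. Differentially private verification of distribution properties. arXiv:2604.10819.
- [DGKR19] I. Diakonikolas, T. Gouleakis, D. Kane, S. Rao. Communication and memory efficient testing of discrete distributions. COLT 2019.
- [DKL+25] I. Diakonikolas, D. Kane, J. Lee, T. Pittas, D. Woodruff, S. Zhou. On fine-grained distinct element estimation. arXiv:2506.22608.
- [Her24] T. Herman. Public coin interactive proofs for label-invariant distribution properties. ECCC TR24-141.
- [Her26] T. Herman. The communication complexity of verifying distribution properties. ECCC TR26-321.
- [HLPS19] U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz. Communication complexity of estimating correlations. STOC 2019; arXiv:1901.09100.
- [HR22] T. Herman, G. Rothblum. Verifying the unseen: interactive proofs for label-invariant distribution properties. STOC 2022.
- [HR23] T. Herman, G. Rothblum. Doubly-efficient interactive proofs for distribution properties. FOCS 2023.
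- [HR25] T. Herman, G. Rothblum. How to verify any (reasonable) distribution property: computationally sound argument systems for distributions. ICLR 2025.
- [Kil92] J. Kilian. A note on efficient zero-knowledge proofs and arguments. STOC 1992.
- [RRSS09] S. Raskhodnikova, D. Ron, A. Shpilka, A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. SIAM J. Comput., 2009.
- [RVW13] G. Rothblum, S. Vadhan, A. Wigderson. Interactive proofs of proximity: delegating computation in sublinear time. STOC 2013.
- [Spi96] D. Spielman. Linear-time encodable and decodable error-correcting codes. IEEE Trans. Inf. Theory, 1996.
- [SY26] P. Sawettamalya, H. Yu. Gap-majority lemmas in communication complexity. arXiv:2607.07396.
- [Val11] P. Valiant. Testing symmetric properties of distributions. SIAM J. Comput., 2011.
- [WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. IEEE Trans. Inf. Theory, 2016.
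- [WZ14] D. Woodruff, Q. Zhang. An optimal lower bound for distinct elements in the message passing model. SODA 2014.
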